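\documentclass[a4paper]{article}
\usepackage{enumerate, amsmath, amsthm, amssymb, url}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\del}{\backslash}
\newcommand{\sub}{\subseteq}
\newcommand{\co}{^\complement}
\newcommand{\Mb}{\overline M}
\newcommand{\Md}{M^\dagger}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\cl}{cl}
\newcommand{\clb}{\overline{\cl}}

\title{Dual bases share the ends of their matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Diestel and Pott proved that dual infinite graphs have complementary spanning trees once their ends have been divided between them. We define ends for every finitely separable matroid and prove their theorem in this generality. The matroid need not be graphic, or even representable.

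We then show that every Borel division of the ends yields a dual pair of tame matroids, and that every tame matroid with the given finite circuits and finite cocircuits comes from a unique division of the ends. These results extend theorems of Bowler and Carmesin on locally finite graphs.
\end{abstract}

\section{Introduction}

The spanning trees of a finite connected plane graph are the complements of the spanning trees of its dual. For infinite graphs one has to decide, in addition, which of the two trees may use which ends. A graph is \emph{finitely separable} if no two of its vertices are joined by infinitely many edge-disjoint paths. For a set $\Psi$ of its ends, a \emph{$\Psi$-tree} is a topological spanning tree in the space formed by the graph and the ends in~$\Psi$.

\begin{theo}[Diestel and Pott~\cite{DP}]\label{DPthm}
Let $G$ and $G^*$ be $2$-connected finitely separable graphs with common edges and common ends. If they are dual then, for every set $\Psi$ of ends, the edge sets of the $\Psi$-trees of $G$ are the complements of those of the $\Psi\co$-trees of~$G^*$. Conversely, if this holds for some~$\Psi$ then the graphs are dual.
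\end{theo}

This is a theorem about planar graphs, whereas its finite ancestor is an instance of a duality enjoyed by all matroids. Consider the grid~$\Z^3$. It has no dual graph, but it does have a natural dual object: its edges correspond to the squares of the dual cubical complex, and its finite bonds to the minimal finite $2$-cycles there. One would like to say that the grid and this system of squares have a common end, which either of them may use. For a general matroid there are no vertices or rays from which to define ends, and no arcs from which to define $\Psi$-trees. We show that Theorem~\ref{DPthm} extends nonetheless.

The strongest results to have grown out of Theorem~\ref{DPthm} are due to Bowler and Carmesin. They proved in~\cite{BCdet} that the $\Psi$-trees of a locally finite graph are the bases of a matroid if $\Psi$ is Borel, though not for all~$\Psi$. In~\cite{BCtrees} they extended this to trees of matroids represented over a common field; the representations are needed there to glue the matroids together. In~\cite{BCubi} they proved a converse. A matroid is \emph{tame} if its circuits meet its cocircuits in finite sets. If the circuits of a tame matroid are topological circuits of a locally finite graph, and its cocircuits are bonds of that graph, then its bases are the $\Psi$-trees for some~$\Psi$. Without representability, results of both kinds were known for trees of $2$-sums~\cite{BCdet,BCubi}.

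Call a finitary matroid $M$ \emph{finitely separable} if, for every finite independent set $I$ and every $e\in I$, some finite cocircuit meets $I$ exactly in~$e$. The finite cocircuits of $M$ are the circuits of a finitary matroid~$\Md$, its \emph{finitary dual}. Finite separability is precisely the condition for $M^{\dagger\dagger}=M$, so this is the largest class on which $\dagger$ is a duality. It contains the finite-cycle matroids of all finitely separable graphs, as well as simplicial, rigidity and frame matroids of locally finite structures (Example~\ref{ex}).

Ends and $\Psi$-bases are defined in Section~\ref{defs}. Roughly, an end of $M$ chooses a component of $M\del S$ for every finite set~$S$, in a consistent way. A $\Psi$-base is a maximal set containing no circuit of $(\Md)^*$ whose ends all lie in~$\Psi$.

\begin{theo}\label{main}
For connected finitely separable matroids $M$ and $M'$ on the same ground set, the following are equivalent:
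\begin{enumerate}[\rm (i)]
\item $M'=\Md$.
\item $M$ and $M'$ have the same ends, and for every set $\Psi$ of these the $\Psi$-bases of $M$ are precisely the complements of the $\Psi\co$-bases of~$M'$.
\item For some set $\Psi$ of ends of $M$ and some set $\Phi$ of ends of~$M'$, the $\Psi$-bases of $M$ are precisely the complements of the $\Phi$-bases of~$M'$.
\end{enumerate}
Moreover, any sets $\Psi$ and $\Phi$ as in {\rm(iii)} satisfy $\Phi=\Psi\co$.
\end{theo}

Note that (iii) assumes no relation between the two sets of ends. That the ends agree, and that each is used on exactly one side, are now conclusions. Our second theorem carries the two results of Bowler and Carmesin to the same generality.

\begin{theo}\label{matroids}
Let $M$ be a connected finitely separable matroid.
\begin{enumerate}[\rm (i)]
\item For every Borel set $\Psi$ of ends, the $\Psi$-bases of $M$ are the bases of a tame matroid with the same finite circuits and finite cocircuits as~$M$. The bases of its dual are the $\Psi\co$-bases of~$\Md$.
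\item If $N$ is any tame matroid with the same finite circuits and finite cocircuits as~$M$, there is a unique set $\Psi$ of ends such that the bases of $N$ are the $\Psi$-bases of~$M$.
\end{enumerate}
\end{theo}

Neither `Borel' in~(i) nor `tame' in~(ii) can be omitted, even for locally finite graphs~\cite{BCdet,BCubi}. The main obstacle in~(i) is the absence of linear algebra at the separations of~$M$. We replace it by a chain condition (Lemma~\ref{height}) and a fixed point argument.

For graphs, which we take to be loopless, we obtain the following.

\begin{cor}\label{graphcor}
Let $G$ and $G'$ be $2$-connected finitely separable graphs with the same edge set.
\begin{enumerate}[\rm (i)]
\item Let $\Psi$ and $\Phi$ be sets of ends of $G$ and~$G'$, respectively. The edge sets of the $\Psi$-trees of $G$ are the complements of those of the $\Phi$-trees of $G'$ if and only if $G$ and $G'$ are dual and $\Phi=\Psi\co$, the ends being identified as in~{\rm\cite{BS}}.
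\item If the finite circuits of a tame matroid are the finite cycles of~$G$, and its finite cocircuits are the finite bonds of~$G$, then its bases are the edge sets of the $\Psi$-trees of $G$ for a unique~$\Psi$.
\end{enumerate}
\end{cor}

Part~(i) contains Theorem~\ref{DPthm}. Part~(ii), unlike the theorem of~\cite{BCubi}, assumes neither local finiteness nor anything about the shape of infinite circuits and cocircuits. It answers Problem~4.2 of~\cite{OP} for $2$-connected finitely separable graphs. Graphs that are not finitely separable, whose matroids are studied in~\cite{BCdet,Car}, are not covered by our results.

After collecting lemmas in Section~\ref{lemmas}, we prove Theorem~\ref{main} in Section~\ref{proofmain} and Theorem~\ref{matroids} in Section~\ref{proofmatroids}.

\section{Definitions and basic facts}\label{defs}

Matroids are meant in the sense of~\cite{axioms}. A matroid is \emph{finitary} if its circuits are finite, and \emph{cofinitary} if its cocircuits are. We use the elementary theory from \cite{axioms,BW} freely. In particular, the finite circuits of any matroid $N$ are the circuits of a finitary matroid, and any two elements of a circuit form its intersection with some cocircuit. Most often we need the following two facts.
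\begin{enumerate}
\item[(O1)] No circuit meets a cocircuit in exactly one element.
\item[(O2)] If $z\notin X$, then either $X+z$ contains a circuit through~$z$, that is, $z\in\cl_N(X)$, or some cocircuit through $z$ avoids~$X$.
\end{enumerate}

A \emph{separator} of $N$ is a set which contains every circuit that it meets. It suffices to check this for the fundamental circuits of one base. The minimal non-empty separators are the \emph{components} of~$N$. They partition its ground set, any two elements of a component lie in a common circuit, and $N$ and $N^*$ have the same components~\cite{BW}. If there is only one component, $N$ is \emph{connected}.

Two matroids on the same set are \emph{similar}, written $N\approx N'$, if they have the same finite circuits and the same finite cocircuits. Equivalently, every finite set has the same rank in $N$ as in~$N'$, and the same rank in $N^*$ as in~$N'^*$. So similarity is preserved by dualizing, and by contracting or deleting finite sets.

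Let $M$ be a finitary matroid on~$E$, and put
$$\Mb:=(\Md)^*,\qquad \clb:=\cl_{\Mb}.$$
The cocircuits of $\Mb$ are the finite cocircuits of~$M$. By (O1) and~(O2) we have $\cl_M(X)\sub\clb(X)$ for all~$X$, and a set $I$ is independent in $\Mb$ if and only if for each $e\in I$ some finite cocircuit of $M$ meets $I$ exactly in~$e$. Hence $M$ is finitely separable if and only if $\Mb\approx M$, that is, if and only if $M^{\dagger\dagger}=M$. Such pairs of a finitary and a similar cofinitary matroid have been considered before; see \cite[Problem~4.1]{OP}, and compare~\cite{BCubi}.

\begin{example}\label{ex}
Let $E$ be the edge set of a hypergraph whose edges are finite and non-empty and whose vertices have finite degrees. Let $M$ be a finitary matroid on $E$ whose circuits form connected subhypergraphs. Then $M$ is finitely separable. Indeed, let $I$ be finite and independent, and let $Z$ be the cofinite set of edges that meet no edge in~$I$. No $e\in I$ is spanned by $(I-e)\cup Z$, so (O2) gives the cocircuit required.

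This covers the matroid of $k$-cycles of a locally finite simplicial complex, for every $k\ge1$ and over every field, and the generic rigidity matroids of locally finite graphs. It also covers the frame matroids of locally finite biased graphs~\cite{Zas}, which need not be representable over any field.
\end{example}

From now on let $M$ be finitely separable. Then so is~$\Md$, and $\overline{\Md}=M^*$. Every separator of $M$ is one of $M^*$ and hence of~$\Md$. By symmetry, $M$, $\Md$ and $\Mb$ all have the same separators. If $P,Q\sub E$ are finite and disjoint, the finitary matroid $M':=M/P\del Q$ is similar to the cofinitary matroid $\Mb/P\del Q$. So $M'$ is finitely separable, and
$$\overline{M'}=\Mb/P\del Q,\qquad M'^\dagger=\Md/Q\del P.$$

A set $A\sub E$ is a \emph{region} of $M$ if there is a finite set $S$ such that $A\sm S$ is a separator of~$M\del S$. The regions form a Boolean algebra containing all finite sets. An \emph{end} of $M$ is an ultrafilter of this algebra that contains no finite set. (This imitates the description of the ends of a graph by directions~\cite{DK}.) We write $\Omega$ for the set of ends. Complements in $E$ and in $\Omega$ are both denoted by~${}\co$.

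The \emph{boundary} of a set $X\sub E$ is
$$\partial X:=\{\,\omega\in\Omega : \text{every $A\in\omega$ meets $X$}\,\}.$$
For a region $A$ we have $\partial A=\{\omega: A\in\omega\}$. These sets form a basis of the Stone topology on~$\Omega$, which is compact and Hausdorff. Every boundary is closed, and $\partial(X\cup Y)=\partial X\cup\partial Y$. Finite sets have empty boundary. An infinite set $X$ does not, since the filter of regions containing almost all of $X$ extends to an end in~$\partial X$. In particular,
\begin{equation}\label{almost}
\text{if $A$ is a region and $\partial X\sub\partial A$, then $X\sm A$ is finite.}
\end{equation}

Given $\Psi\sub\Omega$, call $X\sub E$ \emph{$\Psi$-small} if $\partial X\sub\Psi$. The $\Psi$-small sets are closed under taking subsets and finite unions. A \emph{$\Psi$-circuit} of $M$ is a $\Psi$-small circuit of~$\Mb$, and a \emph{$\Psi$-base} is a maximal subset of $E$ containing no $\Psi$-circuit. Thus the $\emptyset$-bases are the bases of~$M$, and the $\Omega$-bases are those of~$\Mb$. A \emph{$\Psi\co$-cocircuit} is a $\Psi\co$-small cocircuit of~$M$. By Lemma~\ref{regions}\,(ii) below, this is the same as a $\Psi\co$-circuit of~$\Md$.

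We shall use two substantial results, both only for Theorem~\ref{matroids}\,(i). One is Martin's theorem~\cite{Martin}, in the form of \cite[Theorem~20.5]{Kechris}: in a two-player game of perfect information and length~$\omega$, with moves from an arbitrary discrete set and a Borel set of winning plays, one player has a winning strategy. The other is the following.

\begin{theo}[{\cite[Theorem 1.4]{BCdet}}]\label{BCaxioms}
Let $\mathcal C$ and $\mathcal D$ be sets of subsets of a countable set~$E$, such that $|C\cap D|$ is finite and different from~$1$ for all $C\in\mathcal C$ and $D\in\mathcal D$. Suppose that for all $z\in E$ and $P\sub E-z$, either some $C\in\mathcal C$ satisfies $z\in C\sub P+z$ or some $D\in\mathcal D$ satisfies $z\in D\sub P\co$. Then the minimal non-empty members of $\mathcal C$ and $\mathcal D$ are the circuits and cocircuits of a matroid.
\end{theo}

\section{Lemmas}\label{lemmas}

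Let $M$ be a finitely separable matroid on~$E$. We first show that its ends are also those of~$\Md$; for dual graphs this is a theorem of Bruhn and Stein~\cite{BS}.

\begin{lem}\label{regions}
Let $A$ be a region of~$M$.
\begin{enumerate}[\rm (i)]
\item There is a finite set $T\sub A$ such that $A\sm T$ is a separator of~$M/T$, and hence of~$\Mb/T$.
\item $M$ and $\Md$ have the same regions, and hence the same ends and boundaries.
\item There is a finite set $S\sub A\co$ such that $A$ is a separator of $\Mb\del S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $S$ be a finite set such that $A_0:=A\sm S$ is a separator of $M\del S$. Extend a base of $M\del S$ to a base $J$ of~$M$, with fundamental circuits~$C_e$. For $e\notin J\cup S$, the circuit $C_e$ lies in $A_0$ or avoids it. The set $X:=A_0\cap\bigcup_{e\in S\sm J}C_e$ is a finite subset of~$J$. The fundamental circuits of the base $J\sm X$ of $M/X$ are the sets $C_e\sm X$, and each of these lies in $A_0\sm X$ or avoids it. So $A_0\sm X$ is a separator of~$M/X$, and we may take $T:=X\cup(A\cap S)$.

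(ii) By (i), $A\sm T$ is a separator of $(M/T)^\dagger=\Md\del T$, so $A$ is a region of~$\Md$. The converse follows by symmetry.

(iii) Apply (i) to the region $A\co$ of~$\Md$. We obtain a finite set $S\sub A\co$ such that $A$ is a separator of $\Md/S=(\Mb\del S)^*$.
\end{proof}

\begin{lem}\label{orth}
If $C$ is a $\Psi$-circuit and $D$ a $\Psi\co$-cocircuit, then $|C\cap D|$ is finite and different from~$1$.
\end{lem}

\begin{proof}
The set $C\cap D$ has empty boundary, so it is finite. Suppose that $C\cap D=\{e\}$. By compactness there is a region $A$ with $\partial C\sub\partial A$ and $\partial D\sub\partial(A\co)$. By~\eqref{almost} we may change $A$ by a finite set so that $C-e\sub A\sub D\co$. Then $e\in\clb(A)\sm A$. For $T$ as in Lemma~\ref{regions}\,(i) this gives $e\in\clb(T)$, and hence $e\in\cl_M(T)$, as $T$ is finite. Since $D$ avoids~$T$, this contradicts~(O1).
\end{proof}

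\begin{lem}\label{countable}
Let $M$ be connected.
\begin{enumerate}[\rm (i)]
\item If $P,Q\sub E$ are finite and disjoint, then $M/P\del Q$ has finitely many components, and these are regions of~$M$. Hence every end contains exactly one of them.
\item $E$ is countable, and so is the set of regions.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For finiteness it suffices, by induction and duality, to consider $M\del e$ where $|E|>1$. Let $J$ be a base of $M$ avoiding~$e$. A component of $M\del e$ that avoids the fundamental circuit of~$e$ would be a separator of~$M$. So every component meets this finite circuit.

A component of $M/P\del Q$ is a region of~$M/P$. By Lemma~\ref{regions}\,(ii) it is a region of $\Md\del P$, hence of~$\Md$, and hence of~$M$.

(ii) In countably many steps we can construct a countable set $E'\ne\emptyset$ that contains, for every finite independent $I\sub E'$ and every $e\in I$, a finite cocircuit meeting $I$ exactly in~$e$. If a circuit $C$ met both $E'$ and its complement, then $I=C\cap E'$ would contradict~(O1). So $E'=E$. The second assertion now follows from~(i).
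\end{proof}

Our next aim is to measure what a subset of a region $A$ can contribute to circuits that leave~$A$. For $X,Y\sub A$ write $X\preceq_A Y$ if
$$\clb(X\cup Z)\sm A\ \sub\ \clb(Y\cup Z)\qquad\text{for all }Z\sub A\co.$$
This is a preorder extending inclusion. We call its equivalence classes $[X]$ the \emph{effects} in~$A$; they form a poset. For $A=E-z$, the relation $X\preceq_A Y$ just says that $z\in\clb(X)$ implies $z\in\clb(Y)$.

Let $A_1,\dots,A_n\sub A$ be disjoint regions, and let $W\sub A$ avoid all of them. Replacing one set at a time, we see from the definition that
\begin{equation}\label{replace}
X_i\preceq_{A_i}Y_i\text{ for all }i\quad\Longrightarrow\quad W\cup\bigcup_i X_i\ \preceq_A\ W\cup\bigcup_i Y_i .
\end{equation}
We have no bound on the number of effects in a region, but we can bound their chains.

\begin{lem}\label{height}
The chains of effects in a region $A$ have bounded finite length. Hence every non-empty set of effects that is directed upwards has a greatest element, and every one that is directed downwards has a least element.
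\end{lem}

\begin{proof}
Choose $S$ as in Lemma~\ref{regions}\,(iii), and put $B:=A\co\sm S$. For $X\sub A$ let $N_X:=(\Mb/X)|A\co$. Then $N_X|B=\Mb|B$ for all~$X$. Let $r(X)\le|S|$ be the rank of~$N_X/B$.

Assume that $X\preceq_A Y$. This means that $\cl_{N_X}(Z)\sub\cl_{N_Y}(Z)$ for all $Z\sub A\co$. So sets that are spanning in $N_X$ are spanning in~$N_Y$, and likewise for dependent sets. In particular, $r(X)\ge r(Y)$. It suffices to show that equality implies $N_X=N_Y$, and for this it suffices that every base $I$ of $N_X$ is independent in~$N_Y$.

Extend $I_0:=I\cap B$ to a base $J$ of $\Mb|B$. The matroids $N_X/I_0$ and $N_Y/I_0$ have the same rank, $|J\sm I_0|+r(X)=|J\sm I_0|+r(Y)$. The finite set $I\cap S$ is a base of the first and spans the second, so it is a base of both. As $I_0$ is independent in~$N_Y$, so is~$I$.
\end{proof}

The following lemma lets us assemble a $\Psi$-circuit from approximations. It takes the place of the fact that arc-components are closed \cite[Lemma~12]{DP}.

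\begin{lem}\label{approx}
Let $M$ be connected, let $K\sub\Psi\sub\Omega$ with $K$ closed in~$\Omega$, and let $z\in E$ and $P\sub E-z$. Suppose that for every region $W\sub E-z$ with $K\sub\partial W$ there is a $\Psi$-small set $Z\sub P$ with $z\in\clb(Z\cup W)$. Then $P+z$ contains a $\Psi$-circuit through~$z$.
\end{lem}

\begin{proof}
There are countably many such regions~$W$, and they are closed under finite intersections. Choose a sequence $E-z=W_0\supseteq W_1\supseteq\dots$ of them such that each $W$ contains some~$W_n$. Then $\bigcap_n W_n=\emptyset$ and $\bigcap_n\partial W_n=K$.

Let $R_n:=W_n\sm W_{n+1}$. By Lemma~\ref{height}, among the $\Psi$-small subsets of $P\cap R_n$ there is one, $Y_n$ say, of greatest effect in~$R_n$. Put $Y:=\bigcup_n Y_n$. For every $n$ we have
$$\partial Y\sub\partial Y_0\cup\dots\cup\partial Y_{n-1}\cup\partial W_n\sub\Psi\cup\partial W_n,$$
so $Y$ is $\Psi$-small.

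Given~$n$, choose $Z$ for $W_n$ as in the hypothesis. Replacing $Z\cap R_i$ with $Y_i$ for all $i<n$, we obtain $z\in\clb(Y\cup W_n)$ from~\eqref{replace}. A cocircuit of $\Mb$ through $z$ that avoids $Y$ would, being finite, avoid $Y\cup W_n$ for some~$n$. So there is none, and $Y+z$ contains a circuit of $\Mb$ through~$z$. This circuit is $\Psi$-small.
\end{proof}

We now construct enough $\Psi$-bases to recover both $M$ and $\Psi$ from them. For $I=\emptyset$, the next lemma is the matroid version of the existence of spanning trees with acirclic closure \cite[Theorem~6.3]{BDdual}.

\begin{lem}\label{extend}
Let $M$ be connected. Every independent set $I$ of $\Mb$ extends to a base $B$ of $\Mb$ each of whose fundamental circuits has only finitely many elements outside~$I$.
\end{lem}

\begin{proof}
Let $E=\{e_1,e_2,\dots\}$. Starting from $I_0=I$ and $Q_0=\emptyset$, we construct increasing sequences of sets $I_n$ and $Q_n$ such that $I_n\cap Q_n=\emptyset$, the sets $I_n\sm I$ and $Q_n$ are finite, and $I_n$ is independent and $Q_n$ coindependent in~$\Mb$. In step $n$ choose a base $B_n$ of $\Mb$ with $I_{n-1}\sub B_n\sub Q_{n-1}\co$.

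If $e_n\in B_n$, let $D$ be its fundamental cocircuit, which is finite. Put $I_n:=I_{n-1}+e_n$ and $Q_n:=Q_{n-1}\cup(D-e_n)$.

If $e_n\notin B_n$, put $Q_n:=Q_{n-1}+e_n$. This finite set is coindependent in $\Mb$ and hence in~$M$. So some finite $T\sub Q_n\co$ spans~$e_n$. Let $I_n$ be a base of $\Mb|(I_{n-1}\cup T)$ containing~$I_{n-1}$.

Let $B:=\bigcup_n I_n$. For every $e_n\in B$, some cocircuit of $\Mb$ meets $B$ exactly in~$e_n$, so $B$ is independent. Every $e_n\notin B$ is spanned by~$I_n$.
\end{proof}

\begin{lem}\label{oneend}
If $M$ is connected, then for every end $\omega$ there is a circuit $C$ of $\Mb$ with $\partial C=\{\omega\}$.
\end{lem}

\begin{proof}
Pick $z\in E$ and finite sets $S_1\sub S_2\sub\dots$ containing~$z$, with union~$E$. Let $A_0:=E-z$, and for $n\ge1$ let $A_n$ be the component of $M\del S_n$ that lies in~$\omega$. The $A_n$ decrease, their intersection is empty, and every member of $\omega$ contains one of them. Thus $\bigcap_n\partial A_n=\{\omega\}$.

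We construct finite sets $\emptyset=P_0\sub P_1\sub\dots$, with $P_{n+1}\sm P_n\sub A_n\sm A_{n+1}$, such that $M_n:=(M/P_n)|(A_n+z)$ is connected and $M_n|A_n=M|A_n$. Given~$P_n$, choose a circuit $C'$ of $M_n$ that contains $z$ and meets~$A_{n+1}$. Let $R\sub (C'-z)\sm A_{n+1}$ be minimal such that $R\cup A_{n+1}$ spans $z$ in~$M_n$, and put $P_{n+1}:=P_n\cup R$. By minimality, $R$ is independent in $M_n/A_{n+1}$. So contracting $R$ does not change the connected matroid $M_n|A_{n+1}=M|A_{n+1}$. In $M_n/R$ the element $z$ is spanned by $A_{n+1}$, and it is not a loop, because $R+z\subsetneq C'$. Hence $M_{n+1}$ is connected.

Let $P:=\bigcup_n P_n$. As $P\sm A_n$ is always finite, $\partial P\sub\{\omega\}$. We have $z\in\clb(P\cup A_n)$ for all~$n$, and hence $z\in\clb(P)$, as in the proof of Lemma~\ref{approx}. But no $P_n$ spans~$z$. So $P+z$ contains an infinite circuit of~$\Mb$, whose boundary must be~$\{\omega\}$.
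\end{proof}

The next three lemmas prepare for Theorem~\ref{matroids}\,(ii). The first reroutes circuits around a finite set.

\begin{lem}\label{avoid}
Let $N\approx M$, and let $Q$ be a finite subset of a separator $L$ of~$M$. Then there is a finite set $T\sub L\sm Q$ such that $\cl_N(Z\cup Q)\sm Q\sub\cl_N(Z\cup T)$ for all $Z\sub Q\co$.
\end{lem}

\begin{proof}
Extend a base of $M\del Q$ to a base of $M$ by adding a set $Q_0\sub Q$. Let $T$ consist of the elements outside $Q$ of the fundamental circuits of the elements of $Q\sm Q_0$. These are finite circuits contained in~$L$, and they show that $Q\sub\cl_N(T\cup Q_0)$. So $\cl_N(Z\cup Q)\sub\cl_N(Z\cup T\cup Q_0)$.

The fundamental cocircuit of any $q\in Q_0$ lies in $Q$ and meets $Q_0$ only in~$q$. Being finite, it is a cocircuit of~$N$. By~(O1), no circuit of $N$ contained in $Q\co\cup Q_0$ meets~$Q_0$. The assertion follows.
\end{proof}

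Tameness will be used only through the following lemma.

\begin{lem}\label{alternate}
Let $N$ be a matroid on a countable set~$E$, with an element~$z$, a circuit $C$ and a cocircuit~$D$. Let $\F\ne\emptyset$ be a set of pairs of disjoint subsets of $E-z$. Suppose that for every $(P,Q)\in\F$ and every finite set $S\owns z$,
\begin{enumerate}
\item[$(\alpha)$] there is a set $P'\supseteq P$ with $(P',Q)\in\F$ and $z\in\cl_N(P'\cup(C\sm S))$;
\item[$(\beta)$] there is a set $Q'\supseteq Q$ with $(P,Q')\in\F$ and $z\in\cl_{N^*}(Q'\cup(D\sm S))$.
\end{enumerate}
Then $N$ is not tame.
\end{lem}

\begin{proof}
Apply $(\alpha)$ and $(\beta)$ alternately, with increasing sets $S$ that exhaust~$E$, and take unions. This yields disjoint sets $P,Q\sub E-z$ such that, for every finite $S\owns z$, there is a circuit $C_S$ through $z$ in $P\cup(C\sm S)+z$ and a cocircuit $D_S$ through $z$ in $Q\cup(D\sm S)+z$.

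Suppose that $N$ is tame. If $P+z$ contains a circuit $C'$ through~$z$, then $S:=(C'\cap D)+z$ is finite and $C'\cap D_S=\{z\}$. If not, some cocircuit $D'$ through $z$ avoids~$P$. Then $S:=(C\cap D')+z$ is finite and $C_S\cap D'=\{z\}$. Both cases contradict~(O1).
\end{proof}

\begin{lem}\label{separators}
If $E$ is countable and $N\approx M$ is tame, then every separator $K$ of $M$ is a separator of~$N$.
\end{lem}

\begin{proof}
Suppose some circuit $C$ of $N$ has elements $z\in K$ and $c\notin K$. Choose a cocircuit $D$ of $N$ with $C\cap D=\{z,c\}$. The sets $P_0:=(C\cap K)-z$ and $Q_0:=(D\cap K)-z$ are disjoint. Let $\F$ consist of the pairs $(P_0\cup P,\,Q_0\cup Q)$ where $P$ and $Q$ are disjoint finite subsets of~$K\co$.

Consider such a pair and a finite set $S\owns z$. Choose $T$ by Lemma~\ref{avoid} for $Q$ and $L=K\co$. With $Z:=(C-z)\sm Q$ we have $z\in\cl_N(Z\cup T)$. The set $P':=P\cup T\cup((Z\cap S)\sm K)$ is a finite subset of $K\co\sm Q$, and $Z\cup T\sub P_0\cup P'\cup(C\sm S)$. This proves~$(\alpha)$. The same argument for $N^*\approx\Md$ proves~$(\beta)$, contradicting Lemma~\ref{alternate}.
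\end{proof}

Finally, let us check that for graphs our notions are the usual ones. We use the spaces $|G|$, $\widetilde G$ and $\widetilde G_\Psi$ of~\cite{DP}. This lemma is needed only for Corollary~\ref{graphcor}.

\begin{lem}\label{graphs}
The finite-cycle matroid $M$ of a $2$-connected finitely separable graph $G$ is connected and finitely separable. Its ends can be identified with those of $G$ so that $\partial X$ is the set of ends in the $|G|$-closure of $\bigcup X$, for all $X\sub E$. Its $\Psi$-bases are then the edge sets of the $\Psi$-trees of~$G$.
\end{lem}

\begin{proof}
Clearly $M$ is connected. Let $e$ be an edge of a finite forest~$I$. Divide the vertices of $I$ into two classes so that $e$ is the only edge of $I$ between them. Some finite cut of $G$ separates these classes, and it contains a bond meeting $I$ exactly in~$e$. So $M$ is finitely separable.

Let $U$ be a finite set of at least two vertices. Every component $H$ of $G-U$ has two neighbours in~$U$. By finite separability there are only finitely many such~$H$, and $G[U]$ has finitely many edges. The set $E_H$ of edges incident with $H$ is a region: if a finite edge set $S$ separates every two vertices of~$U$, then no cycle of $G-S$ meets both $E_H$ and~$E_H\co$.

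Conversely, let $A\sm S$ be a separator of $M\del S$, with $S$ finite. It is a union of edge sets of blocks of $G-S$, of which there are finitely many by Lemma~\ref{countable}. So some finite $U$ contains the endvertices of the edges in $S$ and all vertices lying in two of these blocks. Then every $E_H$ lies in $A$ or in~$A\co$.

An end of $M$ therefore amounts to a choice of one component of $G-U$ for each finite~$U$, decreasing as $U$ increases. These choices are precisely those made by the ends of~$G$~\cite{DK}. The description of $\partial X$ follows from the definition of~$|G|$.

The circuits of $\Mb$ are the edge sets of the circles in~$\widetilde G$ \cite[Section~3]{BDmat}. By \cite[Lemma~11]{DP}, our $\Psi$-circuits are thus the edge sets of the circles in~$\widetilde G_\Psi$. Given $F\sub E$, let $T$ be the closure of $\bigcup F$ in~$\widetilde G_\Psi$. Since circles are the closures of their edges, $T$ contains a circle if and only if $F$ contains a $\Psi$-circuit. If $T$ is a $\Psi$-tree, every edge $e\notin F$ forms a circle with an arc in~$T$, so $F$ is a $\Psi$-base. If $F$ is a $\Psi$-base, the endvertices of every edge of $G$ are joined by an arc in~$T$. So one arc-component of $T$ contains all the vertices. It is closed by \cite[Lemma~12]{DP}, so it equals~$T$, and $T$ is a $\Psi$-tree.
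\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

(i)$\to$(ii) The ends of $M$ and $\Md$ agree by Lemma~\ref{regions}. Let $F$ be a $\Psi$-base of~$M$. By symmetry it suffices to show that $F\co$ is a $\Psi\co$-base of~$\Md$, that is, a maximal set containing no $\Psi\co$-cocircuit of~$M$.

For every $e\in F\co$ there is a $\Psi$-circuit $C_e$ with $e\in C_e\sub F+e$. By Lemma~\ref{orth}, therefore, $F\co$ contains no $\Psi\co$-cocircuit. It remains to find one in $F\co+f$, for any given $f\in F$. Put
$$H:=\bigcup\{\,\clb(Y) : Y\sub F-f\text{ is $\Psi$-small}\,\}.$$
Then $F-f\sub H$, and $f\notin H$ since $F$ contains no $\Psi$-circuit. As a directed union of sets closed in the finitary matroid~$M$, the set $H$ is closed in~$M$. So $M$ has a cocircuit $D$ through $f$ that avoids~$H$. In particular, $D\sub F\co+f$.

Suppose there is an end $\omega\in\partial D\cap\Psi$. Every region $W\sub E-f$ in $\omega$ contains an element $e\in D$. Then $e\in F\co$, and $f\in C_e$ because $e\notin H$. So the $\Psi$-small set $Z:=C_e\sm\{e,f\}\sub F-f$ satisfies $f\in\clb(Z\cup W)$. Lemma~\ref{approx}, applied with $K=\{\omega\}$, now gives a $\Psi$-circuit in~$F$, a contradiction. Hence $D$ is a $\Psi\co$-cocircuit.

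\medskip
(ii)$\to$(iii) is trivial.

\medskip
(iii)$\to$(i) By the first implication, the $\Phi$-bases of $M'$ are the $\Psi\co$-bases of~$\Md$. As in~\cite{DP}, we recover the finite circuits from these bases. A finite subset of a $\Phi$-base of $M'$ is independent in~$M'$, since finite circuits are $\Phi$-circuits. Conversely, Lemma~\ref{extend} extends any finite independent set of $M'$ to a base of $\overline{M'}$ with finite fundamental circuits, and this is a $\Phi$-base. The same applies to $\Md$ and~$\Psi\co$. So the finitary matroids $M'$ and $\Md$ have the same finite independent sets, and are equal.

\medskip
For the final assertion, we apply the following fact to~$\Md$:
\begin{equation}\label{unique}
\text{if the $\Psi_1$-bases are the same as the $\Psi_2$-bases, then $\Psi_1=\Psi_2$.}
\end{equation}
To prove \eqref{unique} for a connected finitely separable matroid~$M$, suppose that $\omega\in\Psi_1\sm\Psi_2$. Choose a circuit $C$ of $\Mb$ with $\partial C=\{\omega\}$ by Lemma~\ref{oneend}, pick $e\in C$, and extend $C-e$ to a base $B$ as in Lemma~\ref{extend}. All fundamental circuits of $B$ are $\{\omega\}$-small, so $B$ is a $\Psi_1$-base. But the only circuit of $\Mb$ in $B+e$ is~$C$, which is not $\Psi_2$-small. So $B$ is not a $\Psi_2$-base.\qed

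\section{Proof of Theorem~\ref{matroids}}\label{proofmatroids}

(i) Let $\Psi\sub\Omega$ be Borel. We shall prove the following.
\begin{enumerate}
\item[$(\star)$] \emph{For all $z\in E$ and $P\sub E-z$, either $P+z$ contains a $\Psi$-circuit through~$z$, or some $\Psi\co$-cocircuit through $z$ avoids~$P$.}
\end{enumerate}
By Theorem~\ref{BCaxioms} and Lemmas \ref{orth} and~\ref{countable}, the $\Psi$-circuits and $\Psi\co$-cocircuits are then the circuits and cocircuits of a tame matroid. This matroid has all the properties claimed.

If $z\notin\clb(P)$, then a finite cocircuit through $z$ avoids~$P$. So assume that $z\in\clb(P)$. Following Bowler and Carmesin~\cite{BCdet,BCtrees}, we decide between the two alternatives by a game on a tree, in which one player makes claims and the other chooses where to challenge them. Our claims will be effects.

Enumerate the regions as $B_0,B_1,\dots$, allowing repetitions. For finite $0$--$1$ sequences $t$ define regions $A_t$ by
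$$A_\emptyset:=E-z,\qquad A_{t0}:=A_t\cap B_{|t|},\qquad A_{t1}:=A_t\sm B_{|t|},$$
and let $P_t:=P\cap A_t$. If $b$ is an infinite $0$--$1$ sequence such that $A_{b|n}$ is infinite for each of its initial segments~$b|n$, then the regions containing some $A_{b|n}$ form an end~$\omega_b$. Every end arises from exactly one such~$b$, and the map $b\mapsto\omega_b$ is continuous.

The positions of the game are the pairs $(t,X)$ with $X\sub P_t$, and play starts at $(\emptyset,P)$. In position $(t,X)$, \emph{Builder} chooses a set $Y\sub P_t$ with $X\preceq_{A_t}Y$. Then \emph{Challenger} chooses $i\in\{0,1\}$, and the next position is $(ti,\,Y\cap A_{ti})$. Builder wins an infinite play if the set $X$ is finite in one of its positions. Otherwise Challenger's moves form a sequence $b$ for which $\omega_b$ is defined, and Builder wins if and only if $\omega_b\in\Psi$. This winning condition is Borel, so one of the players has a winning strategy.

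\medskip
Suppose first that Builder has one. We may assume that she plays $Y=X$ whenever $X$ is finite. Her strategy determines one position $(t,X_t)$ for each~$t$. Let $X^n:=\bigcup_{|t|=n}X_t$. By~\eqref{replace} and induction, $z\in\clb(X^n)$ for all~$n$. Let $X^\infty\sub P$ be the set of elements lying in infinitely many~$X^n$. A finite set that avoids $X^\infty$ avoids some~$X^n$, so $z\in\clb(X^\infty)$ by~(O2).

Consider an end $\omega_b\notin\Psi$. As Builder wins the play along~$b$, some initial segment $t$ of $b$ has finite~$X_t$. Then $X^\infty\cap A_t=X_t$ is finite, so $\omega_b\notin\partial X^\infty$. Thus $X^\infty$ is $\Psi$-small, and $X^\infty+z$ contains a $\Psi$-circuit through~$z$.

\medskip
Suppose now that Challenger has a winning strategy~$\sigma$. Since Builder may have infinitely many options at each move, the set of ends to which $\sigma$ can lead need not be closed. We shall select finitely many plays for each~$t$, so as to obtain a closed set of ends that still suffices for a cocircuit.

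Let $\LL_t$ be the poset of the effects in $A_t$ of the subsets of~$P_t$. Its greatest element is $1_t:=[P_t]$. By Lemma~\ref{height}, there is also a greatest effect $0_t$ among those of the finite subsets of~$P_t$. By~\eqref{replace}, the rule $[X]\oplus[Y]:=[X\cup Y]$ defines a map $\LL_{t0}\times\LL_{t1}\to\LL_t$ that is monotone in both arguments. Clearly $1_{t0}\oplus1_{t1}=1_t$ and $0_{t0}\oplus0_{t1}=0_t$.

Let $\Pi_t$ be the set of finite plays $p$ that follow $\sigma$ and end in a position of the form $(t,X)$, and write $x(p):=[X]\in\LL_t$. Then
\begin{equation}\label{notfinite}
x(p)\not\le0_t\qquad\text{for all }p\in\Pi_t,
\end{equation}
since otherwise Builder could beat $\sigma$ by playing a finite set next. For $\Sigma\sub\Pi_t$ and $i\in\{0,1\}$, let $\Sigma^i$ be the set of plays in $\Pi_{ti}$ that extend a play in~$\Sigma$.

A \emph{valuation} $h$ assigns to every $t$ and every finite $\Sigma\sub\Pi_t$ an effect $h(t,\Sigma)\in\LL_t$, in such a way that
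\begin{enumerate}[\rm (a)]
\item $h(t,\Sigma)\ge h(t,\Sigma')$ whenever $\Sigma\sub\Sigma'$;
\item $h(t,\emptyset)=1_t$ and $h(t,\Sigma)\ge0_t$;
\item $x(p)\not\le h(t,\Sigma)$ for all $p\in\Sigma$.
\end{enumerate}
We order valuations pointwise. By~\eqref{notfinite} there is a least valuation~$h_0$, with $h_0(t,\Sigma)=0_t$ for all $\Sigma\ne\emptyset$. Given a valuation~$h$, define
$$h^+(t,\Sigma):=m_0\oplus m_1,\quad\text{where}\quad m_i:=\min\{\,h(ti,\Sigma'):\Sigma'\sub\Sigma^i\text{ finite}\,\}.$$
These least elements exist by (a) and Lemma~\ref{height}.

Let us show that $h^+$ is a valuation. Properties (a) and~(b) are immediate. Suppose that (c) fails, so that $x(p)\le m_0\oplus m_1$ for some $p\in\Sigma$. Choose sets $Y_i\sub P_{ti}$ with $[Y_i]=m_i$. Then $Y_0\cup Y_1$ is a legal move for Builder after~$p$. If $\sigma$ replies with~$i$, we obtain a play $q\in\Sigma^i$ with $x(q)=m_i\le h(ti,\{q\})$. This contradicts (c) for~$h$.

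The map $h\mapsto h^+$ is monotone, and $h_0\le h_0^+$. Iterate it transfinitely, with $h_{\gamma+1}:=h_\gamma^+$. Below a limit ordinal~$\lambda$, each of the increasing sequences $h_\gamma(t,\Sigma)$ is eventually constant by Lemma~\ref{height}; let $h_\lambda(t,\Sigma)$ be its final value. Every instance of (a)--(c) involves at most two values, so $h_\lambda$ is a valuation. By monotonicity $h_\lambda\le h_\lambda^+$. As the valuations form a set, we eventually reach a valuation $h$ with $h^+=h$.

We can now make our selection. Let $\Sigma_\emptyset$ consist of the play with no moves. Given~$\Sigma_t$, choose finite sets $\Sigma_{ti}\sub\Sigma_t^i$ that attain the minima in the definition of $h^+(t,\Sigma_t)$. The effects $g_t:=h(t,\Sigma_t)$ then satisfy
\begin{equation}\label{fixed}
g_t=g_{t0}\oplus g_{t1}\ \text{ for all $t$,}\qquad\text{and}\qquad[P]\not\le g_\emptyset.
\end{equation}
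Let $W_n$ be the union of the $A_t$ with $|t|=n$ and $\Sigma_t\ne\emptyset$. These regions decrease, and $K:=\bigcap_n\partial W_n$ is closed. If $\omega_b\in K$, then all the finite sets $\Sigma_{b|n}$ are non-empty. By K\"onig's infinity lemma some infinite play along $b$ follows~$\sigma$, so $\omega_b\notin\Psi$. Thus $K\sub\Psi\co$.

Consider any region $W\sub E-z$ with $K\sub\partial W$. By compactness and~\eqref{almost}, there is an $n$ such that $W_n\sm W$ is finite. For each $t$ of length~$n$, either $P_t\sm W$ is finite or $\Sigma_t=\emptyset$. In both cases $[P_t\sm W]\le g_t$, by~(b). Hence $[P\sm W]\le g_\emptyset$ by~\eqref{fixed}, and therefore $[P]\not\le[P\sm W]$. This means that $z\notin\clb(P\sm W)$, so some finite cocircuit of $M$ through $z$ avoids $P\sm W$.

Writing $Q:=(P+z)\co$, we have thus found for every such $W$ a finite set $Z\sub Q$ with $z\in\cl_{M^*}(Z\cup W)$. Since $M^*=\overline{\Md}$, Lemma~\ref{approx} applies to $\Md$, $K\sub\Psi\co$ and~$Q$. It yields a $\Psi\co$-cocircuit of $M$ through $z$ in $Q+z$. This proves~$(\star)$.

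\bigskip
(ii) Let $N\approx M$ be tame. As in the treatment of graphs in~\cite{BCubi}, the main step is to show the following.
\begin{enumerate}
\item[$(\star\star)$] \emph{If $C$ is a circuit and $D$ a cocircuit of~$N$, then $\partial C\cap\partial D=\emptyset$.}
\end{enumerate}

Suppose that $\omega\in\partial C\cap\partial D$, and pick any $z\in E$. Let $\F$ be the set of pairs $(P,Q)$ of disjoint finite subsets of $E-z$ such that the component of $M/P\del Q$ containing $z$ is a member of~$\omega$. As $M$ is connected, $(\emptyset,\emptyset)\in\F$. We shall verify condition $(\alpha)$ of Lemma~\ref{alternate}. Condition $(\beta)$ then follows by passing to $N^*\approx\Md$, since $\Md/Q\del P$ has the same components as $M/P\del Q$. This will contradict the tameness of~$N$.

Let $(P,Q)\in\F$ and a finite set $S\owns z$ be given, and put $N':=N/P\del Q$. We shall use the following observation twice:
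\begin{equation}\label{cover}
\begin{minipage}[c]{0.85\textwidth}\em
If $X$ is the union of a family of circuits of~$N'$, with $X\sm C$ finite and $\omega\in\partial X$, then $\omega$ lies in the boundary of one of these circuits.
\end{minipage}
\end{equation}
Indeed, $N|(C\cup X\cup P)$ has finite corank, and hence so does its minor $N'|X$. The complements in $X$ of our circuits are thus hyperplanes of a matroid of finite rank. So finitely many of them have empty intersection, which means that finitely many of our circuits cover~$X$. This implies~\eqref{cover}.

Choose $T$ by Lemma~\ref{avoid} for $Q$ and $L=E$. Every $x\in C\sm(P\cup Q\cup T)$ is spanned in $N$ by $((C-x)\sm Q)\cup T$, so it lies in a circuit of $N'$ contained in $C\cup T$. By~\eqref{cover}, one such circuit $C_1$ has $\omega\in\partial C_1$. Since $(P,Q)\in\F$, this circuit meets the component of $M/P\del Q$ containing~$z$. So some finite circuit $C_2$ of $M/P\del Q$ contains $z$ and meets~$C_1$. It is also a circuit of~$N'$. Now $N'|(C_1\cup C_2)$ is connected, and hence covered by its circuits through~$z$. By~\eqref{cover} one of these, $C'$ say, has $\omega\in\partial C'$.

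Put $P':=P\cup\big((C'-z)\sm(C\sm S)\big)$. This is a finite subset of $E-z$ disjoint from~$Q$, and $C'$ shows that $z\in\cl_N(P'\cup(C\sm S))$. Moreover, $C'\sm P'$ is a circuit of the tame matroid $N/P'\del Q$; it contains $z$ and has $\omega$ in its boundary. By Lemma~\ref{separators} it lies in a single component of $M/P'\del Q$, which must be the one in~$\omega$. Hence $(P',Q)\in\F$. This proves $(\alpha)$, and thereby~$(\star\star)$.

\medskip
Let $\Psi$ be the union of the boundaries of the circuits of~$N$. A circuit of $N$ meets no finite cocircuit of $M$ in exactly one element. By (O2) it is therefore a union of circuits of~$\Mb$, and these are $\Psi$-circuits. Likewise every cocircuit of $N$ is a union of cocircuits of~$M$, and these are $\Psi\co$-cocircuits by~$(\star\star)$.

If some $\Psi$-circuit were independent in~$N$, a cocircuit of $N$ would meet it in exactly one element. So would some $\Psi\co$-cocircuit, contrary to Lemma~\ref{orth}. Hence a set is dependent in $N$ if and only if it contains a $\Psi$-circuit, and the bases of $N$ are the $\Psi$-bases. The uniqueness of $\Psi$ is~\eqref{unique}.\qed

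\begin{proof}[Proof of Corollary~\ref{graphcor}]
Let $M$ and $M'$ be the finite-cycle matroids of $G$ and~$G'$. The graphs are dual if and only if the finite cycles of $G'$ are the finite bonds of~$G$ (see \cite{BDdual} or \cite[Section~2]{DP}), that is, if and only if $M'=\Md$. In that case the identification of their ends given by Lemmas \ref{regions} and~\ref{graphs} preserves the convergence of edges to ends, so it is the one from~\cite{BS}. By Lemma~\ref{graphs}, assertion~(i) now follows from Theorem~\ref{main}, and (ii) from Theorem~\ref{matroids}\,(ii).
\end{proof}

\end{document}
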